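# Least energy solutions of anisotropic quasilinear systems: existence, and symmetry without reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Jeanjean–Squassina theorem on least energy solutions to systems, under weaker hypotheses. When the gradient enters through a norm, we prove that every least energy solution is radial with respect to the dual norm. No cooperativity or positivity is assumed, so neither reflections nor rearrangements are available. We use instead a decomposition of $\mathbb R^n$ into half-lines, together with a rigidity argument that requires no regularity of the minimizer.

## 1. Results

Let $n\ge2$, $m\ge1$ and $1<p\le n$. For $u:\mathbb R^n\to\mathbb R^m$ consider

$$-\operatorname{div} j^i_\xi(u_i,Du_i)+j^i_s(u_i,Du_i)=\partial_iF(u),\qquad i=1,\dots,m. \tag{1}$$

Write $j(u,Du)=\sum_i j^i(u_i,Du_i)$, $f=\nabla F$, and

$$J(u)=\int j(u,Du),\qquad V(u)=\int F(u),\qquad I=J-V,$$

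$$X=\{u\in W^{1,1}_{\rm loc}:\ J(u)<\infty,\ F(u)\in L^1,\ |\{|u|>\varepsilon\}|<\infty\ \text{ for all }\varepsilon>0\}.$$

For $p<n$ and under (J) below, $X=\{u\in D^{1,p}:F(u)\in L^1\}$. For $p=n$ this is the setting of [3, 4]. A *solution* is a $u\in X$ satisfying (1) in distributions. A *least energy solution* minimizes $I$ among nonzero solutions.

Our hypotheses are the following.

**(J)** Each $j^i\in C^1(\mathbb R\times\mathbb R^n)$ is strictly convex and positively $p$-homogeneous in $\xi$. Moreover $c_1|\xi|^p\le j^i\le c_2|\xi|^p$ and $|j^i_s|\le c_3|\xi|^p$, with $c_1>0$. (The bound $|j^i_\xi|\le C|\xi|^{p-1}$ follows by convexity.)

**(S)** There are $s_*\ge1$ and positive $a_i\in C^1(\mathbb R)$, with $a_i,1/a_i,a_i'$ bounded, such that $s\,\partial_s(j^i/a_i)\ge0$ for $|s|\ge s_*$.

**(F)** $F\in C^1(\mathbb R^m)$, $F(0)=0$, and $F$ is positive somewhere. In addition:

- If $p<n$ and $p^*=np/(n-p)$, then $|f(s)|\le C(1+|s|^{p^*-1})$, and $\limsup F(s)/|s|^{p^*}\le0$ both as $s\to0$ and as $|s|\to\infty$.
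- If $p=n$, then $F<0$ on some set $\{0<|s|\le\delta\}$, and $|f(s)|\le C_\alpha\exp(\alpha|s|^{n/(n-1)})$ for every $\alpha>0$.

**Theorem 1.** *Assume (J), (S) and (F).*

*(a) Every solution is bounded and Hölder continuous, tends to $0$ at infinity, has $Du\in L^q_{\rm loc}$ for all $q<\infty$, and satisfies $(n-p)J(u)=nV(u)$.*

*(b) A least energy solution exists. If $m=1$, every least energy solution has constant sign.*

*(c) Suppose $j^i(s,\xi)=a_i(s)H(\xi)^p$ for a norm $H$, in which case (S) follows from (J). Let $\rho$ be the dual norm. Then every least energy solution has the form $u(x)=U(\rho(x-x_0))$.*

Part (c) follows from a general theorem, in which the Lagrangian need not be homogeneous, convex or continuous.

**Theorem 2.** *Let $H$ be a norm on $\mathbb R^n$, $n\ge2$, which is $C^1$ off the origin and has a strictly convex unit ball. Let $\rho$ be its dual norm. Define $J,V,X$ as above, with*

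$$j(u,Du)=G\big(u,H(Du_1),\dots,H(Du_m)\big).$$

*Assume that $G(s,\tau)$ is Borel and strictly increasing in each $\tau_i\ge 0$, that $G(s,0)=0$, and that $G(s,\tau)\ge c_1|\tau|^p$ for some $p\ge1$, $c_1>0$. Let $F$ be continuous with $F(0)=0$, and let $\lambda\ge0$. If $\lambda=0$, assume that $F\ne0$ in a punctured neighbourhood of $0$.*

*Then every minimizer of $J$ on $\{u\in X\setminus\{0\}:V(u)\ge\lambda\}$ equals $U(\rho(x-x_0))$ a.e., for some $U$ and $x_0$.*

### Previous results

Jeanjean and Squassina [14] treat $m=1$. They assume (J), the sign condition (S) with $a_1\equiv1$, and that $f(u)\not\equiv0$ whenever $u\not\equiv0$. They also require $f(s)=o(|s|^{p^*-1})$ at infinity if $p<n$, and polynomial growth if $p=n$. For $p=n$, their symmetry statement is conditional on decay at infinity.

Two points in [14] need care. First, radial symmetry is asserted without assuming that $j$ is isotropic. This is false in general (Section 6); the reflection argument applies to $j=a(s)|\xi|^p$. Second, the Pohozaev identity is derived from $C^{1,\beta}$ regularity theorems whose ellipticity hypotheses do not follow from (J). The identities in [8, 19] concern Lipschitz or $C^1$ solutions.

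For systems, Brezis and Lieb [3] proved existence for the Laplacian. Mariş [18] proved radial symmetry for Lagrangians depending on $(u,|Du|)$, provided all minimizers are $C^1$. Byeon, Jeanjean and Mariş [4] applied this to Euclidean $p$-Laplace systems. They assume the existence of constrained minimizers, which they list as open for general $m$ and $p$. Rearrangement results such as [13] concern nonnegative minimizers with cooperative coupling.

For non-Euclidean norms, the symmetry results I know are scalar. They include convex symmetrization [1] and its equality cases when the critical set is negligible [10], the critical power equation [7], and nonnegative nonlinearities in Wulff balls [9].

### What is new

The main new result is symmetry for **non-cooperative systems with a non-Euclidean norm**. To my knowledge it is new even for $p=m=2$, $a_i\equiv1$ and smooth $H,F$. For the Euclidean norm, Theorem 2 removes the $C^1$ hypothesis of [4, 18] for the functionals considered here.

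Theorem 1 also contains the existence and sign statements of [14], and its symmetry statement for isotropic $j$. It removes the nonvanishing and decay hypotheses, allows faster growth of $f$, and needs no sign condition when $j^i=a_iH^p$. Finally, it proves the Pohozaev identity without uniform ellipticity.

## 2. A decomposition into half-lines

Let $W=\{\rho\le1\}$ and let $\gamma$ be the standard Gaussian measure. We use the bisection method of Gromov–Milman [12] and Lovász–Simonovits [17], balancing an integral against the solid angle that a cell has at infinity. Localization has also been used for noncompact isoperimetric problems by Cavalletti and Manini [6].

**Proposition 3.** *Let $b\in L^1(\mathbb R^n)$ with $\int b=1$, and let $\Pi$ be a hyperplane such that $b$ has integral $1/2$ on each side. There is a Borel family of nonzero Radon measures $\nu_x$ such that*

$$\int h\,dy=\int\!\!\int h\,d\nu_x\,d\gamma(x)\qquad\text{for all Borel }h\ge0, \tag{2}$$

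*and such that the following hold for a.e. $x$.*

*(i) $\nu_y=\nu_x$ for $\nu_x$-a.e. $y$.*

*(ii) The support $N_x$ of $\nu_x$, called a needle, lies in a closed half-space bounded by $\Pi$. It is a point or an interval of a line. In the second case $\nu_x$ has a density whose $(n-1)$-th root is concave, and positive in the interior.*

*(iii) $\beta_x:=\int b\,d\nu_x\ge0$. If $\beta_x>0$, then $N_x=\{c+t\omega:t\ge0\}$ with $\rho(\omega)=1$, and*

$$d\nu_x=\beta_x\,n|W|\,\ell(t)^{n-1}dt,\qquad \ell\ge0\text{ concave},\quad \ell'\ge1 .$$

*Proof.* For a nonempty open convex set $C$, let $\Sigma_C$ be the recession cone of $\overline C$, and put $\alpha(C)=|W\cap\Sigma_C|/|W|$. Call $C$ *balanced* if $\int_Cb=\alpha(C)$. Both sides of $\Pi$ are balanced.

Suppose that $C$ is balanced and that an affine subspace $\Lambda$ of codimension two contains a point $z\in C$. For a unit vector $e\perp\Lambda$, put $C_e=\{y\in C:(y-z)\cdot e>0\}$. Then $\Sigma_{C_e}=\Sigma_C\cap\{y\cdot e\ge0\}$. Hence $e\mapsto\int_{C_e}b-\alpha(C_e)$ is a continuous odd function on a circle, and it has a zero. So some hyperplane containing $\Lambda$ cuts $C$ into two balanced sets.

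Enumerate the rational affine subspaces $\Lambda_1,\Lambda_2,\dots$ of codimension two. Start with the two sides of $\Pi$. At step $k$, cut in this way every cell that meets $\Lambda_k$. For a.e. $x$, let $C_k(x)$ be the cell containing $x$ after step $k$. It is disjoint from $\Lambda_k$.

Take a regular conditional distribution of $\gamma$ given the $\sigma$-algebra generated by all the cells, and divide it by the Gaussian density. This defines $\nu_x$ and gives (2). Property (i) holds because the $\sigma$-algebra is countably generated.

Put $\nu_x^k=1_{C_k(x)}\,dy/\gamma(C_k(x))$. By martingale convergence, $\int h\,d\nu^k_x\to\int h\,d\nu_x$ for a.e. $x$, for each $h\in L^1$. Thus, for a.e. $x$,

$$\nu_x^k\to\nu_x\ \text{ vaguely},\qquad \frac{\alpha(C_k(x))}{\gamma(C_k(x))}\to\beta_x .$$

In particular $\beta_x\ge0$ and $N_x\subset\bigcap_k\overline{C_k(x)}$.

This intersection contains no nondegenerate triangle. Otherwise, some $\Lambda_k$ would cross the triangle transversally at a relatively interior point. By separation, there is a nonzero affine function that vanishes on $\Lambda_k$ and is nonnegative on $C_k(x)$. It would vanish on the triangle as well, hence identically.

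The Brunn–Minkowski inequality, applied to $\nu_x^k$ and small neighbourhoods of $A$ and $B$, gives in the limit

$$\nu_x\big(\tau A+(1-\tau)B\big)^{1/n}\ge\tau\,\nu_x(A)^{1/n}+(1-\tau)\,\nu_x(B)^{1/n}$$

for $0<\tau<1$ and compact sets $A,B$ of positive measure. By Borell's theorem [2], such a measure on a line is either a point mass or has a density whose $(n-1)$-th root is concave on an interval. This proves (ii).

For $y\in N_x$ we have $y+\Sigma_{C_k(x)}\subset\overline{C_k(x)}$. Therefore

$$\nu_x(y+rW)\ge\limsup_k\nu_x^k(y+rW)\ge\beta_x|W|r^n\qquad\text{for all }r>0 .$$

If $\beta_x>0$, then $N_x$ is unbounded. It is not a whole line, since a nonnegative concave function on $\mathbb R$ is constant and $n\ge2$. So it is a half-line, and the last inequality reads $n\int_0^r\ell^{n-1}\ge r^n$. Hence $\inf\ell'=\lim_{t\to\infty}\ell(t)/t\ge1$. ∎

## 3. Proof of Theorem 2

The dual norm $\rho$ is also $C^1$ off the origin, with strictly convex unit ball. For $\rho(\omega)=1$ put $\zeta=D\rho(\omega)$. We use these standard facts:

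- $H(\zeta)=\zeta\cdot\omega=1$.
- $|\xi\cdot\omega|\le H(\xi)$, with equality only if $\xi=(\xi\cdot\omega)\zeta$.
- $\zeta\cdot\tilde\omega<1$ if $\rho(\tilde\omega)=1$ and $\tilde\omega\ne\omega$.

Let $u$ be a minimizer and $T=J(u)>0$. Increasing $\lambda$ if necessary, we may assume $V(u)=\lambda$. Apply Proposition 3 to

$$b=\frac{j(u,Du)+F(u)}{T+\lambda}$$

and any bisecting hyperplane. Call $x$, and its needle, *active* if $\beta_x>0$.

### Step 1. Each active needle carries a radial minimizer

Put $J_x=\int j(u,Du)\,d\nu_x$ and $V_x=\int F(u)\,d\nu_x$. By (2), for a.e. $x$ these integrals converge absolutely, $\nu_x(|u|>\varepsilon)<\infty$ for all $\varepsilon>0$, and $Du=0$ $\nu_x$-a.e. on $\{u=0\}$. By definition of $b$,

$$J_x+V_x=\beta_x(T+\lambda). \tag{3}$$

Choose smooth $u^k$ with $\sum_k\|u^k-u\|_{W^{1,1}(B_k)}<\infty$. By (2), $(u^k,Du^k)\to(u,Du)$ in $L^1_{\rm loc}(\nu_x)$ for a.e. $x$. So in the interior of almost every nondegenerate needle, $u$ has a locally absolutely continuous representative. Its derivative in the direction $\omega$ of the needle is $Du\,\omega$.

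On an active needle define $r(t)$ by $r(t)^n=n\int_0^t\ell^{n-1}$. Since $\ell'\ge1$, we have $r^n\le\ell^n-\ell(0)^n$. Hence

$$r'=(\ell/r)^{n-1}\ge1,$$

with equality at $t$ only if $\ell(s)=s$ on $(0,t)$.

Define $U_x(r(t))=u(c+t\omega)$ and $u^x(y)=U_x(\rho(y))$. As $d\nu_x=\beta_xn|W|r^{n-1}dr$, we obtain $\beta_xV(u^x)=V_x$ and

$$\beta_xJ(u^x)=\int G\Big(u,\frac{|Du_1\cdot\omega|}{r'},\dots,\frac{|Du_m\cdot\omega|}{r'}\Big)d\nu_x\le J_x . \tag{4}$$

The sets $\{|u^x|>\varepsilon\}$ have finite measure. The origin is removable, because $Du^x\in L^p$ and $n\ge2$. Thus $u^x\in X$.

We claim that $V_x\le\beta_x\lambda$ a.e. If $\beta_x=0$, this follows from (3). If $\beta_x>0$ and $V_x>\beta_x\lambda$, then $V(u^x)>\lambda$, so $u^x\ne0$. But (3) and (4) give $J(u^x)<T$, contradicting minimality.

Both $V_x$ and $\beta_x\lambda$ have $\gamma$-integral $\lambda$. Therefore $V_x=\beta_x\lambda$ and $J_x=\beta_xT$ a.e.

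On an inactive needle, $J_x=V_x=0$. So $Du=0$, $u$ is constant along the needle, and $F(u)=0$. Thus

$$Du=0\ \text{ and }\ F(u)=0\qquad\text{a.e. on the inactive set.} \tag{5}$$

On an active needle, $J_x>0$. So $u^x\ne0$ and $J(u^x)\ge T$, and (4) is an equality. By strict monotonicity of $G$,

$$Du_i=(Du_i\cdot\omega)\,\zeta\quad\text{for all }i,\qquad r'=1\text{ where }Du\ne0,\qquad \nu_x\text{-a.e.} \tag{6}$$

Let $(0,L)$ be the largest initial interval on which $\ell(t)=t$, so that $0<L\le\infty$. For $t>L$ the function $u$ is constant along the needle, and hence zero.

We regard $c,\omega,\zeta,L$ as measurable functions on the active set. By (i) they are constant along almost every needle. For a.e. active $y$, write $y=c(y)+t(y)\omega(y)$. It remains to prove that $c$ is constant.

### Step 2. The needles do not depend on $\Pi$

Take a second decomposition, obtained from another bisecting hyperplane, and mark its data with hats. Let $A=\{Du\ne0\}$. By (5) and (6), almost every point of $A$ is active for both decompositions and satisfies $0<t<L$, $0<\hat t<\hat L$ and $\hat\zeta=\pm\zeta$. In particular $\hat\omega=\pm\omega$.

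Fix $\epsilon\in\{1,-1\}$ and $s>0$. Let $B$ be a bounded Borel subset of

$$\{y\in A:\ \hat\omega=\epsilon\omega,\ \ s<t<L-s,\ \ s<\hat t<\hat L-s\}.$$

On $B$ define $S(y)=y+s\omega(y)=y+\epsilon s\,\hat\omega(y)$. On each needle the density is proportional to $t^{n-1}$ for $t<L$. Translating along needles and using (2), we get for every Borel $h\ge0$

$$\int_B h(S(y))\,(1+s/t)^{n-1}dy=\int_{E}h\,dy,$$

where $E=\{y\text{ active}: s<t(y)<L(y),\ y-s\omega(y)\in B\}$. The second decomposition gives in the same way a measurable set $\hat E$ with

$$\int_B h(S(y))\,(1+\epsilon s/\hat t)^{n-1}dy=\int_{\hat E}h\,dy .$$

Both weights are positive, so $1_E\,dy$ and $1_{\hat E}\,dy$ have the same null sets. Hence $E=\hat E$ up to a null set. Taking $h=1$,

$$\int_B(1+s/t)^{n-1}=\int_B(1+\epsilon s/\hat t)^{n-1}.$$

This holds for all such $B$ and all $s=1/k$. It follows that $\hat\omega=\omega$ and $\hat t=t$ a.e. on $A$. So the two needles through almost every point of $A$ coincide.

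### Step 3. Monotonicity of the endpoints

Keep one decomposition fixed. For each $e$ in a countable dense subset of $\mathbb R^n\setminus\{0\}$, the intermediate value theorem gives a bisecting hyperplane $\Pi_e$ with normal $e$. Almost every active needle meets $A$ in positive measure. By Step 2 and (ii), almost every active needle therefore lies on one side of every $\Pi_e$.

Consider two such needles, with data $(c,\omega,\zeta)$ and $(\tilde c,\tilde\omega,\tilde\zeta)$. If $\omega\cdot e>0>\tilde\omega\cdot e$, they lie on opposite sides of $\Pi_e$, and $(c-\tilde c)\cdot e\ge0$. By density this implication holds for all $e$. If $\omega\neq\tilde\omega$, its premise holds for all $e$ near $\zeta-\tilde\zeta$. Consequently

$$(\zeta-\tilde\zeta)\cdot(c-\tilde c)\ge0,\quad\text{with equality only if }\ \omega=\tilde\omega\ \text{ or }\ c=\tilde c. \tag{7}$$

### Step 4. The endpoints coincide

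Let $0\le\psi\in C_c^\infty(\{F\ne0\})$ and $v=\psi(u)$. Then $v\in W^{1,1}\cap L^\infty$. By (5), $v$ and $Dv$ vanish a.e. on the inactive set. On active needles, $Dv=(\partial_tv)\zeta$, and $v=0$ for $t>L$.

Since $\liminf_{t\to\infty}v=0$ along almost every active needle,

$$(n-1)\int_0^\infty v\,t^{n-2}dt\le\int_0^\infty|\partial_tv|\,t^{n-1}dt.$$

So $d\mu=(n-1)(v/t)\,dy$ is a finite measure on the active set.

For $Y\in C^1_c(\mathbb R^n;\mathbb R^n)$ we have $\int v\operatorname{div}Y=-\int(\partial_tv)\,\zeta\cdot Y$. Integrate the right side by parts on each needle, with weight $t^{n-1}$. There is no boundary term at $t=0$, because $v$ is bounded. We obtain

$$\int\zeta\cdot Y\,d\mu=\int v\,\big(\operatorname{div}Y-\zeta\cdot DY\omega\big)\,dy. \tag{8}$$

Let $\chi_k=\chi(\cdot/k)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $\mu_k=\chi_k\mu$. Taking for $Y$ the product of $\chi_k$ and a constant vector gives

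$$\Big|\int\zeta\,d\mu_k\Big|\le\frac Ck\int_{|y|\ge k}v=o(1/k).$$

Next take $Y=\chi_k\,y$. Since $\zeta\cdot y=\zeta\cdot c+t$, the term $(n-1)\int\chi_kv$ appears on both sides of (8) and cancels. This leaves

$$\Big|\int\zeta\cdot c\,d\mu_k\Big|\le C\int_{|y|\ge k}v=o(1).$$

Finally, $|c|\le|y|+Ct$ gives $\int|c|\,d\mu_k=O(k)$. Combining the three estimates,

$$\iint(\zeta-\tilde\zeta)\cdot(c-\tilde c)\,d\mu_k\,d\mu_k=2\mu_k(\mathbb R^n)\!\int\zeta\cdot c\,d\mu_k-2\int\zeta\,d\mu_k\cdot\!\int c\,d\mu_k\longrightarrow0 .$$

By (7) and Fatou's lemma, $\mu\otimes\mu$-almost every pair of points has equal $\omega$ or equal $c$.

Suppose $c$ is not $\mu$-a.e. constant. Then there is a Borel set $Z$ such that $\{c\in Z\}$ and $\{c\notin Z\}$ both have positive measure. Almost every pair with one point in each set has equal $\omega$. So $\omega$, and with it $\zeta\ne0$, is $\mu$-a.e. constant. This contradicts $\int\zeta\,d\mu=0$.

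Letting the sets $\{\psi>0\}$ exhaust $\{F\ne0\}$, we find $x_0$ such that $c=x_0$ a.e. on $\{F(u)\ne0\}$. Almost every active needle meets this set in positive measure. For $\lambda>0$, this is because $V_x>0$. For $\lambda=0$, the function $u$ is continuous along the needle, is not identically zero, and has $\liminf_{t\to\infty}|u|=0$. So it enters the punctured neighbourhood on which $F\ne0$.

Hence $c=x_0$ a.e. on the active set. By (5) and (6), each $Du_i(y)$ is a.e. parallel to $D\rho(y-x_0)$. In the $C^1$ coordinates $y=x_0+r\vartheta/\rho(\vartheta)$, $\vartheta\in S^{n-1}$, the weak $\vartheta$-derivatives of $u$ therefore vanish. Since $S^{n-1}$ is connected, $u$ depends only on $r$. ∎

## 4. Proof of Theorem 1(a)

If $u\in X$ and $|E|<\infty$, then $f(u)\in L^1(E)$. For $p<n$ this follows from Sobolev's inequality. For $p=n$, Trudinger's inequality applied to $(|u|-\delta)_+$ gives more:

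$$\|f(u)\|_{L^2(E)}+\|F(u)\|_{L^2(E)}\le C, \tag{9}$$

where $C$ depends only on $F$ and on upper bounds for $|E|$, $\|Du\|_n$ and $|\{|u|>\delta\}|$. By cutoff and mollification, we may test (1) with bounded $W^{1,p}$ functions that vanish outside a set of finite measure.

### Boundedness and decay

Let $u$ be a solution and $k\ge s_*$. Test the $i$-th equation with $a_i(u_i)^{-1/p}\phi(u_i)$, where $\phi(s)=\operatorname{sgn}(s)\min\{(|s|-k)_+,N\}$. Since $j^i_\xi\cdot\xi=pj^i$, the integrand on the left is

$$a_i^{-1/p}\big[p\,j^i\phi'+a_i\,\partial_s(j^i/a_i)\,\phi\big]\ge c\,\phi'(u_i)|Du_i|^p .$$

Let $N\to\infty$ and sum over $i$. With $M=\max_i|u_i|$, we get

$$\int|D(M-k)_+|^p\le C\int|f(u)|\,(M-k)_+ . \tag{10}$$

If $p<n$, put $k_l=(2-2^{-l})k$ and $y_l=\int(M-k_l)_+^{p^*}$. On $\{M>k_{l+1}\}$ we have $M\le2^{l+2}(M-k_l)$. So (10) and Sobolev's inequality give $y_{l+1}\le C^{l+1}y_l^{p^*/p}$, with $C$ independent of $k$. For large $k$, $y_0$ is small enough to force $y_l\to0$. Thus $M\le2k$.

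If $p=n$, put $A_k=\{M>k\}$ and $y(k)=\int(M-k)_+$. Combine (9) and (10) with $\|(M-k)_+\|_2\le C|A_k|^{1/2}\|D(M-k)_+\|_n$. This gives $y(k)\le C|A_k|^{1+1/(2n-2)}$. Since $y'=-|A_k|$ a.e., $y$ vanishes for some finite $k$.

So $u$ is bounded. Each $u_i$ is then a bounded solution of a coercive scalar equation with natural growth and bounded right side. By [15, Ch. 4, Thm. 1.1], it is Hölder continuous, uniformly on unit balls. As the sets $\{|u|>\varepsilon\}$ have finite measure, $u\to0$ at infinity.

### Integrability of the gradient

Write $(h)_B$ for the average of $h$ over $B$.

**Lemma 4.** *Let $j_0:\mathbb R^n\to\mathbb R$ be strictly convex and positively $p$-homogeneous, with $c_1|\xi|^p\le j_0\le c_2|\xi|^p$. Suppose $v$ minimizes $\int_{2B}j_0(Dv)$ for its own boundary values. Then, for every $q\in[p,\infty)$,*

$$(|Dv|^q)_B^{1/q}\le C(n,p,q,c_1,c_2)\,(|Dv|^p)_{2B}^{1/p}.$$

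*Proof.* Normalize so that $2B=B_1$, $\int v=0$ and $\int|Dv|^p=1$. We may assume $a:=q-2p+2>0$.

The function $K_0=j_0^{1/p}$ is a convex gauge. Approximate it by gauges that are smooth off the origin, mollify these, and add $\varepsilon\sqrt{1+|\xi|^2}$. This gives smooth, positive, convex functions $K_\varepsilon$ with

$$|K_\varepsilon-K_0|\le C\varepsilon(1+|\xi|),\qquad |DK_\varepsilon|\le C.$$

The matrix $D^2(K_\varepsilon^p)$ is comparable to $(1+|\xi|)^{p-2}\,\mathrm{Id}$, with constants depending on $\varepsilon$. So the minimizers $v_\varepsilon\in v+W^{1,p}_0$ of $\int K_\varepsilon^p(Dv_\varepsilon)$ are smooth in $B_1$ [15]. They are bounded in $W^{1,p}$, and converge weakly to $v$ by uniqueness of the limiting minimizer. De Giorgi's bound depends only on the growth constants [11, Ch. 7], so $\sup_{B_{3/4}}|v_\varepsilon|\le C$. It suffices to estimate $Dv_\varepsilon$ uniformly in $\varepsilon$.

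Write

$$K=K_\varepsilon(Dv_\varepsilon),\qquad d=DK_\varepsilon(Dv_\varepsilon),\qquad \sigma=K^{p-1}d,\qquad Z=d\cdot\nabla K,$$

and let $\mathcal A=D^2(K_\varepsilon^p/p)(Dv_\varepsilon)$. Then $\operatorname{div}\sigma=0$ and $\mathcal A\ge(p-1)K^{p-2}d\otimes d$. Moreover

$$(\sigma\cdot\nabla)\sigma=K^{p-1}\mathcal A\nabla K,\qquad \operatorname{div}\big((\sigma\cdot\nabla)\sigma\big)=\operatorname{tr}\big((\mathcal AD^2v_\varepsilon)^2\big)\ge0 .$$

Let $0\le\eta\le1$ be a smooth cutoff supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. Put $\varphi=\eta^{q+2}$. Multiply the last inequality by $\varphi K^a$ and integrate by parts twice:

$$a(p-1)\int\varphi K^{q-2}Z^2\le-\int K^a\sigma_k\,\partial_k\sigma_l\,\partial_l\varphi=\int\sigma_k\sigma_l\,\partial_k(K^a\partial_l\varphi).$$

The right side is at most $C\int(\eta K)^q+C\int\eta^{q+1}K^{q-1}|Z|$. By Young's inequality,

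$$\int\varphi K^{q-2}Z^2\le C\int(\eta K)^q. \tag{11}$$

Now test $\operatorname{div}\sigma=0$ with $v_\varepsilon\varphi K^{q+2-p}$. Convexity gives $d\cdot Dv_\varepsilon\ge K-K_\varepsilon(0)\ge K-1$ for small $\varepsilon$. Hence

$$\int(\eta K)^{q+2}\le C\int(\eta K)^{q+1}+C\int\varphi K^q|Z| .$$

By Young's inequality and (11), $\int(\eta K)^{q+2}\le C\int\big[(\eta K)^{q+1}+(\eta K)^q\big]$. Therefore $\int(\eta K)^{q+2}\le C$. ∎

We transfer this estimate to solutions by the method of Caffarelli and Peral [5], in the following form [20, §4.2].

> Given $1<r<q$ and $N$, there is $\epsilon_0>0$ with this property. Let $0\le h\in L^1(4B_0)$. Suppose that for each ball $B$ with $4B\subset4B_0$ there are $h_1,h_2\ge0$ with $h\le h_1+h_2$ on $2B$, $(h_1^q)_{2B}^{1/q}\le N(h)_{4B}$ and $(h_2)_{2B}\le\epsilon_0(h)_{4B}$. Then $h\in L^r(B_0)$.

Let $w=u_i$ and $h=1+|Dw|^p$. Given a small ball $B$, let $s_0$ be the value of $w$ at its centre, and put $j_0=j^i(s_0,\cdot)$. Let $v$ minimize $\int_{4B}j_0(Dv)$ with boundary values $w$. Then $\int_{4B}|Dv|^p\le C\int_{4B}h$, and truncation gives $|v-w|\le\operatorname{osc}_{4B}w$.

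Test both equations with $w-v$. Uniform continuity of $w$, together with continuity and homogeneity of $j^i_\xi$, gives

$$\int_{4B}\big(Dj_0(Dw)-Dj_0(Dv)\big)\cdot(Dw-Dv)\le o(1)\int_{4B}h,$$

uniformly as the radius tends to zero. By strict convexity, homogeneity and compactness, for each $\kappa>0$ we have

$$|\xi-\xi'|^p\le\kappa(|\xi|^p+|\xi'|^p)+C_\kappa\big(Dj_0(\xi)-Dj_0(\xi')\big)\cdot(\xi-\xi'),$$

uniformly for $|s_0|\le\|w\|_\infty$. Thus $\int_{4B}|Dw-Dv|^p\le o(1)\int_{4B}h$.

Take $h_1=1+2^p|Dv|^p$ and $h_2=2^p|Dw-Dv|^p$. By Lemma 4, the quoted result applies on every sufficiently small $B_0$. Hence $Du\in L^q_{\rm loc}$ for every finite $q$.

### The Pohozaev identity

Let $Y\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and $u_\tau(x)=u(x+\tau Y(x))$. By convexity, and by (1) tested with $u_\tau-u$,

$$\int\big[j(u,Du_\tau)-j(u,Du)\big]\ge\int\big(f(u)-j_s(u,Du)\big)\cdot(u_\tau-u).$$

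As $\tau\to0$, we have $(u_\tau-u)/\tau\to Du\,Y$ and $Du_\tau\to Du$ in $L^{p+1}_{\rm loc}$. Since $|j_s|\le C|\xi|^p$, it follows that

$$\int\big[j(u_\tau,Du_\tau)-j(u,Du_\tau)\big]=\tau\int j_s(u,Du)\cdot Du\,Y+o(\tau).$$

Adding the two formulas gives

$$J(u_\tau)-J(u)\ge\tau\int f(u)\cdot Du\,Y+o(\tau)=-\tau\int F(u)\operatorname{div}Y+o(\tau).$$

A change of variables shows that $\tau\mapsto J(u_\tau)$ has derivative $\int\big[j_\xi:(Du\,DY)-j\operatorname{div}Y\big]$ at $0$. Using both signs of $\tau$, we conclude that

$$\int j_\xi(u,Du):(Du\,DY)=\int\big(j(u,Du)-F(u)\big)\operatorname{div}Y .$$

Take $Y=\chi_k\,x$ and let $k\to\infty$. This gives $pJ(u)=n(J(u)-V(u))$. ∎

## 5. Proof of Theorem 1(b) and (c)

We follow the constrained minimization scheme of [3, 4], with a concentration-compactness argument in the spirit of P.-L. Lions. Let $\theta=1-p/n$. Put $\lambda=1$ if $p<n$ and $\lambda=0$ if $p=n$, and set

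$$T=\inf\{J(u):u\in X\setminus\{0\},\ V(u)\ge\lambda\}.$$

The admissible set is nonempty: take a constant value at which $F>0$ on a large ball, and cut it off in a layer of width one. By dilation,

$$J(w)\ge T\,V(w)^\theta\qquad\text{whenever } w\in X\text{ and } V(w)>0. \tag{12}$$

### A nonzero limit

Let $(u_k)$ be a minimizing sequence.

If $p<n$, then $F^+\le C|s|^{p^*}$, so $\int|F(u_k)|\le2\int F^+(u_k)\le C$. Also $F^+(s)\le\varepsilon|s|^{p^*}+C_\varepsilon1_{\{|s|>\delta_\varepsilon\}}$ for each $\varepsilon>0$. Hence $\inf_k|\{|u_k|>\delta\}|>0$ for some $\delta>0$.

If $p=n$, then $|\{|u_k|>\delta\}|>0$ by (F). Dilate so that this measure equals $1$. By (9), again $\int|F(u_k)|\le2\int F^+(u_k)\le C$.

In both cases $\sup_k|\{|u_k|>\varepsilon\}|<\infty$ for each $\varepsilon>0$. Lieb's lemma [16, Lemma 6] says that a bounded sequence in $W^{1,p}$, exceeding a fixed positive level on sets of measure bounded below, has a subsequence of translates with nonzero weak limit. Apply it to $(|u_k|-\delta/2)_+$. We may then assume that $u_k\to u\ne0$ weakly in $W^{1,p}_{\rm loc}$, strongly in $L^p_{\rm loc}$, and a.e. By Fatou's lemma, $u\in X$.

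On every ball $B$,

$$\int_Bj(u,Du)\le\liminf\int_Bj(u_k,Du_k),\qquad \int_BF(u)\ge\limsup\int_BF(u_k). \tag{13}$$

The first inequality is the standard lower semicontinuity theorem [11, Ch. 4]. The second follows from equi-integrability of $F^+(u_k)$ on $B$ and Fatou's lemma for $F^-$.

### The limit is a minimizer

Pass to a subsequence along which $|Du_k|^p\,dx$, plus $|u_k|^{p^*}dx$ if $p<n$, converges vaguely to a finite measure $\mathfrak m$. Define

$$w_k(x)=\begin{cases}u(R^2x/|x|^2),&|x|<R,\\ \chi_Ru+(1-\chi_R)u_k,&|x|\ge R.\end{cases}$$

Since $p\le n$, a change of variables gives

$$\int_{B_R}\big(|Dw_k|^p+|F(w_k)|\big)\le\int_{|x|>R}\big(|Du|^p+|F(u)|\big).$$

The origin is removable, so $w_k\in X$. On $A_R=\{R\le|x|\le2R\}$,

$$\limsup_k\int_{A_R}\big(|Dw_k|^p+|F(w_k)|\big)\le C\,\mathfrak m(A_R)+\int_{A_R}|F(u)| .$$

For the gradient term, use $u_k\to u$ in $L^p_{\rm loc}$. For the $F$ term, apply Fatou's lemma to $C(1+|w_k|^{p^*})-|F(w_k)|$ if $p<n$, and use (9) and Vitali's theorem if $p=n$.

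Both right sides tend to $0$ as $R\to\infty$. Applying (13) on $B_{2R}$, we obtain

$$\limsup_kJ(w_k)\le T-J(u)+o_R(1),\qquad \liminf_kV(w_k)\ge\lambda-V(u)-o_R(1).$$

Suppose $V(u)<\lambda$. Then (12) yields $T\ge J(u)+T(\lambda-V(u))^\theta$. Since $J(u)>0$, this is impossible if $p=n$ or if $V(u)\le0$. Otherwise $0<V(u)<1$, and (12) gives $1\ge V(u)^\theta+(1-V(u))^\theta$, which is false.

So $V(u)\ge\lambda$. By (13), $u$ is a minimizer, and $T>0$.

### The multiplier is positive

Both $J$ and $V$ are differentiable at $u$ along $C_c^\infty$ directions.

If $p<n$, then $V(u)=1$ by (12), and $u$ minimizes $J-TV^\theta$. Thus $J'(u)=\kappa V'(u)$ with $\kappa=\theta T>0$.

If $p=n$, there is no $\varphi$ with $J'(u)\varphi<0<V'(u)\varphi$. Hence $J'(u)=\kappa V'(u)$ with $\kappa>0$, provided both linear functionals are nonzero. We check this.

- If $V'(u)=0$, then $f(u)=0$ a.e. So $F(u)$ is constant along almost every line in a fixed direction, and hence vanishes a.e. But the nonzero Sobolev function $|u|$ takes values in $(0,\delta)$ on a set of positive measure. This contradicts (F).
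- If $J'(u)=0$, then (10) with $f=0$ shows that $u$ is bounded. Test with $\phi(u_i)$, where $\phi(s)=\operatorname{sgn}(s)(e^{N(|s|-\varepsilon)_+}-1)$ and $Npc_1>c_3$. Since $|\phi|\le\phi'/N$, we get $Du_i=0$ on $\{|u_i|>\varepsilon\}$ for every $\varepsilon>0$. So $u=0$, a contradiction.

In both cases $u(\kappa^{-1/p}\,\cdot)$ solves (1).

### Conclusion

By part (a), every nonzero solution $w$ has $V(w)=\theta J(w)$ and $I(w)=\frac pnJ(w)$. If $p<n$, then (12) gives $J(w)^{p/n}\ge T\theta^\theta$. If $p=n$, then $J(w)\ge T$. In either case, equality holds exactly when a dilate of $w$ is a minimizer.

The solution just constructed attains equality. So least energy solutions exist, and each is a dilate of a minimizer. Theorem 2 with $G(s,\tau)=\sum_ia_i(s_i)\tau_i^p$ now proves (c).

The sign argument is that of [4]. Let $m=1$, and suppose a minimizer $u$ changes sign. Both $\max(u,0)$ and $\min(u,0)$ are nonzero and have $J<T$. So their $V$-values $V_1,V_2$ are less than $\lambda$, while $V_1+V_2\ge\lambda$. This is impossible if $\lambda=0$. If $\lambda=1$, then $V_1,V_2\in(0,1)$, and (12) gives $T\ge T(V_1^\theta+V_2^\theta)>T$, a contradiction. ∎

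## 6. The role of the structure assumption in (c)

Take $m=1$, $n=3$, $p=2$ and $F(s)=s^4-s^2$. Both examples below satisfy all the hypotheses of [14].

**Euclidean symmetry can fail.** Let $j=|\xi|^2+\xi_3^2$. By Theorem 1, a least energy solution is a function of a non-Euclidean norm and tends to zero at infinity. For small $\varepsilon$, the convex hull of $\{|u|\ge\varepsilon\}$ is then an ellipsoid that is not a ball. So no least energy solution is radial.

**If the anisotropy depends on $s$, there may be no suitable norm.** Let $j=|\xi|^2+g(s)\xi_3^2$, where $g$ is smooth, $0\le g\le1$, $g=0$ for $|s|\le\frac14$, and $g=1$ for $|s|\ge\frac12$. Suppose a nonzero solution has the form $U(\rho(x))$ for some norm $\rho$.

Since $V(u)>0$, we have $\max|u|>1$. On each of the nonempty open sets $\{0<|u|<\frac14\}$ and $\{|u|>\frac12\}$, the equation has constant coefficients and $u$ is smooth. Each set contains an interval of radii on which $U'\ne0$. In particular $\rho$ is smooth off the origin. On the first interval, with $r=\rho(x)$,

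$$U''\,|D\rho|^2+\frac{U'}{r}\,\rho\Delta\rho=U-2U^3 .$$

The functions $|D\rho|^2$ and $\rho\Delta\rho$ depend only on the direction of $x$. If the first were not constant, comparing two directions would give $rU''=kU'$ for some constant $k$. Then $U=A+Br^{k+1}$ or $U=A+B\log r$ with $B\ne0$, and $U-2U^3=Cr^{k-1}$. This is impossible, because $s-2s^3$ has three distinct roots.

So $|D\rho|^2$ is constant. The second interval shows in the same way that $|D\rho|^2+(\partial_3\rho)^2$ is constant. Hence $(\partial_3\rho)^2$ is constant. This is absurd, since $\partial_3\rho$ is continuous, odd and not identically zero on $S^2$.
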